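\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}

\def\A{{\mathbb A}}
\def\C{{\mathbb C}}
\def\F{{\mathbb F}}
\def\Gm{{\mathbb G}_m}
\def\LL{{\mathbb L}}
\def\PP{{\mathbb P}}
\def\Q{{\mathbb Q}}
\def\Z{{\mathbb Z}}
\def\OO{{\mathcal O}}
\def\E{{\mathfrak E}}
\def\U{{\mathfrak U}}
\def\X{{\mathfrak X}}
\def\Y{{\mathfrak Y}}
\def\rq{/\!\!/}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Km}{Km}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\vol}{vol}

\begin{document}

\title[Motivic integrals and limit Hodge structures]
{Motivic integrals of Calabi-Yau threefolds and limit Hodge structures}
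\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Stewart and Vologodsky studied the problem of expressing the motivic
integral of a degenerating Calabi-Yau variety in terms of its limit mixed
Hodge structure, and solved it for K3 surfaces. We prove that no such
expression exists in dimension three, even for simply connected threefolds
with maximally degenerate Kulikov models. The same construction shows that
the $p$-adic volume of such a threefold is not determined by the Galois
actions on its $\Z_l$-cohomology rings for all $l$, including $l=p$.
We also prove a formula for maximally degenerate Kulikov threefolds
in which the missing information is a single integer.
\end{abstract}

\maketitle

\section{Introduction}

Let $R$ be either $\C[[t]]$ or the ring of integers of a finite extension of
$\Q_p$ with $p$ odd. Let $K$ be its fraction field and $k$ its residue field.
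Let $X$ be a smooth projective geometrically connected variety of dimension
$n$ over $K$ with trivial canonical bundle. A {\it Kulikov model} of $X$ is a
regular projective flat model $\X$ over $R$ such that $\X_k$ is a reduced
simple normal crossing divisor and $\omega_{\X/R}$ is trivial. It is
{\it maximally degenerate} if some point lies on $n+1$ components of $\X_k$.
Given a Kulikov model, the {\it motivic integral} of $X$ (for $k=\C$) and the
{\it $p$-adic volume} of $X$ (for $k$ finite) are
$$ \int_X := [\X_k^{sm}] \in K_0(\mathrm{Var}_{\C})[\LL^{-1}],
   \qquad \vol(X) := \int_{X(K)} |\omega|. $$
Here $\X^{sm}$ is the smooth locus of $\X$ over $R$, $\LL=[\A^1]$, and
$\omega$ generates $\omega_{\X/R}$. Neither depends on the model (see \S 2).
We ask whether they can be recovered from the cohomology of $X$, and we prove
that in dimension three they cannot. Integral cohomology is taken modulo
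torsion throughout (but see Remark \ref{RemTorsion}).

\begin{thm}
\label{MainTheorem}
For every $\nu\geq 2$, there exist geometrically simply connected Calabi-Yau
threefolds $X_1,\ldots,X_{\nu}$ over $K$, having maximally degenerate Kulikov
models with the same number of quadruple points, such that the following
holds.
\begin{enumerate}
\item Let $K=\C((t))$. For each $i$, the integral limit mixed Hodge structures
$H^i_{\lim}(X_j,\Z)$, together with their monodromy operators, are isomorphic
for all $j$. The rational ones are isomorphic compatibly with monodromy and
cup products. But the Hodge-Deligne polynomials of
$\int_{X_1},\ldots,\int_{X_{\nu}}$ are pairwise distinct.
\item Let $K$ be $p$-adic. For each prime $l$, including $l=p$, the graded
rings $H^{\ast}_{\text{\rm \'et}}(X_{j,\overline K},\Z_l)$, together with the
action of $\Gal(\overline K/K)$, are isomorphic for all $j$. But
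$\vol(X_1),\ldots,\vol(X_{\nu})$ are pairwise distinct.
\end{enumerate}
\end{thm}

The question comes from the case of good reduction. There Weil's formula
\cite{Weil} turns $\vol(X)$ into a number of points over $k$, and so into a
trace of Frobenius. This is how Batyrev \cite{Batyrev} compared the Betti
numbers of birational Calabi-Yau varieties, and it is also the basis of the
arithmetic approach to stringy Hodge numbers in \cite{Ito}. At a place of bad
reduction the volume is still defined, and one would like to have a
cohomological formula for it.

Such formulas are known in two cases. For semi-stable abelian varieties,
Grothendieck \cite{SGA7} described the special fiber of the N\'eron model by
means of the monodromy filtration and the monodromy pairing. Stewart and
Vologodsky \cite{SV} took up the problem for Calabi-Yau varieties, and solved
it for semi-stable K3 surfaces over $\C((t))$. Write $X(e)$ for the base change
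of $X$ to $\C((t^{1/e}))$. For a maximally degenerate K3 surface, their result
reads
\begin{equation}
\label{EqK3}
 \int_{X(e)} = (2+20\LL+2\LL^2) + \frac{re^2}{2}(\LL-1)^2
\end{equation}
in the Hodge realization. The first term is the class of the limit mixed Hodge
structure. The integer $r$ is the number of triple points, and by
Friedman-Scattone \cite{FS} it can be read off from the integral monodromy
(see also \cite{NOR}). Stewart and Vologodsky conjectured an analogue of
(\ref{EqK3}) over all non-archimedean fields and proved it for Kummer surfaces.

In higher dimensions, semi-stable reduction alone is too weak a hypothesis.
Lunardon and Nicaise \cite{LN} showed that certain degenerations with trivial
monodromy have motivic zeta functions with more than one pole. For these,
$\int_{X(e)}$ varies with $e$ while the limit Hodge structure does not. Extra
poles do not occur in the presence of a Kulikov model (see \cite{HN}), which
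is also the setting in which (\ref{EqK3}) is proved. To our knowledge, the
problem was open in this setting for every $n\geq 3$. Theorem
\ref{MainTheorem} and Remark \ref{RemHigher} answer it negatively.

Our second result shows exactly what is missing in dimension three.

\begin{thm}
\label{FormulaTheorem}
Let $X$ be a threefold over $\C((t))$ with a maximally degenerate Kulikov
model $\X$. Let $r$ be the number of quadruple points of $\X_k$, and $Q$ the
Euler characteristic of the set of points lying on exactly two components.
Then, for every $e\geq 1$,
$$ \int_{X(e)} = \psi + \frac{re^3}{6}(\LL-1)^3
   + \frac{Qe}{12}(\LL-1)(\LL^2+10\LL+1), $$
where $\psi$ is the motivic nearby fiber of $\X$. The last two terms add up to
a polynomial in $\LL$ with integer coefficients.
\end{thm}

The first two terms are the analogue of (\ref{EqK3}). It is the integer $Q$
that distinguishes the threefolds in Theorem \ref{MainTheorem}.

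The examples are crepant resolutions of $(E_1\times E_2\times E_3)/(\Z/2)^2$,
where $E_i$ is a Tate curve whose parameter has valuation $2a_i$. A count of
points shows that the volume depends on the sum $a_1+a_2+a_3$ (\S 3). The new
observation is that, for pairwise coprime $a_i$, the cohomology remembers only
the product $a_1a_2a_3$. At each prime this is seen by permuting the three
tensor factors, with a permutation that depends on the prime. We then obtain
an isomorphism over $\Z$ by strong approximation (\S 4). This last isomorphism
is not claimed to preserve the intersection form (see Remark
\ref{RemPairing}).

\section{Motivic integrals and Kulikov models}

\subsection{Setup}

A {\it weak N\'eron model} of $X$ is a smooth separated model $\U$ of finite
type over $R$ to which all points of $X$ over unramified extensions of $K$
extend. Assume that $\U_k$ is not empty, and let $U_i$ be its components. Let
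$m_i$ be the order along $U_i$ of a volume form $\omega$ on $X$, scaled so
that $\min m_i=0$. This scaling does not depend on $\U$. For $k=\C$, the
motivic integral is
$$ \int_X := \sum_i [U_i]\,\LL^{-m_i}. $$
It is independent of $\U$ by Loeser-Sebag \cite{LS}; the normalization is that
of \cite{SV}. For $k=\F_q$, Weil's formula (\cite{Weil}, 2.2.5) gives
$$ \vol(X)=\int_{X(K)}|\omega| = q^{-n}\sum_i |U_i(\F_q)|\,q^{-m_i}. $$
If $\X$ is a Kulikov model, then $\X^{sm}$ is a weak N\'eron model because
$\X$ is proper and regular, and all $m_i$ vanish. So we recover the
definitions of \S 1, and
\begin{equation}
\label{EqWeil}
 \vol(X)=q^{-n}\,|\X^{sm}(\F_q)|.
\end{equation}

We write $E(-;u,v)$ for the Hodge-Deligne polynomial. It is a ring
homomorphism on $K_0(\mathrm{Var}_{\C})[\LL^{-1}]$ sending $\LL$ to $uv$. The
next result lets us treat both kinds of $K$ by a single computation. It is an
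instance of the principle that point counts determine Hodge-Deligne
polynomials (see \cite{Ito}, \S 6).

\begin{prop}[Katz \cite{Katz}]
\label{PropKatz}
Let $\U$ be a separated scheme of finite type over $\Z[1/2]$. If there is a
polynomial $P\in\Z[T]$ with $|\U(\F_q)|=P(q)$ for all odd prime powers $q$,
then $E(\U_{\C};u,v)=P(uv)$.
\end{prop}

\subsection{Maximally degenerate threefolds}

Let $K=\C((t))$ and let $\X$ be a Kulikov model of $X$. Let $S_j$ be the class
of the set of points of $\X_k$ lying on exactly $j+1$ components. The
{\it motivic nearby fiber} is
$$ \psi := \sum_{j\geq 0}(1-\LL)^jS_j. $$
Its Hodge realization is the alternating sum of the rational limit mixed Hodge
structures (\cite{PS}, Chapter 11). The formula of Nicaise-Sebag for motivic
integrals after base change (\cite{NS}, \S 7), applied with all multiplicities
equal to $1$ and all orders equal to $0$, gives
\begin{equation}
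\label{EqBaseChange}
 \int_{X(e)}=\sum_{j\geq 0}\binom{e-1}{j}(\LL-1)^jS_j.
\end{equation}

\begin{proof}[Proof of Theorem \ref{FormulaTheorem}]
By a double surface (resp.\ a triple curve) we mean a connected component of
an intersection of two (resp.\ three) components of $\X_k$. Let $f_1$
(resp.\ $f_2$) be their number. The dual complex of $\X_k$ is the essential
skeleton of $X$, and so it is pure-dimensional (\cite{NX}, \S 4). Hence every
double surface and every triple curve contains a quadruple point. By
adjunction, the smaller strata form an anticanonical divisor on each stratum.

It follows that each triple curve $C$ is a $\PP^1$ with exactly two quadruple
points. Each quadruple point lies on four triple curves, so $f_2=2r$. Since
$\OO(\X_k)|_C$ is trivial, the self-intersection numbers of $C$ in the three
double surfaces containing it add up to $-2$.

Let $S$ be a double surface, and let $D=C_1+\cdots+C_s$ be the sum of the
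triple curves on it. As $-K_S\sim D\neq 0$, the surface $S$ is birationally
ruled. If the base of the ruling had positive genus, the rational curves $C_i$
would lie in fibers, whereas $D$ has degree $2$ on a general fiber. So $S$ is
rational, and
$$ [S]=\LL^2+(10-D^2)\LL+1,\qquad [D]=s\LL,\qquad D^2=\sum_i C_i^2+2s. $$
Therefore
$$ [S\setminus D]=(\LL-1)^2+Q_S\,\LL,\qquad Q_S:=12-\sum_{i=1}^s(3+C_i^2). $$
The number $Q_S$ is the Euler characteristic of $S\setminus D$, known as the
charge of $(S,D)$ (see \cite{Friedman}). Summing over $S$, we get
$$ Q=12f_1-9f_2+2f_2=12f_1-14r, $$
$$ S_1=f_1(\LL-1)^2+Q\LL,\qquad S_2=2r(\LL-1),\qquad S_3=r. $$
Now (\ref{EqBaseChange}) gives
\begin{align*}
 \int_{X(e)}-\ \psi
 &= e(\LL-1)S_1+\frac{e^2-3e}{2}(\LL-1)^2S_2
    +\frac{e^3-6e^2+11e}{6}(\LL-1)^3S_3\\
 &= \Big(ef_1+\frac{e^3-7e}{6}\,r\Big)(\LL-1)^3+eQ\,\LL(\LL-1).
\end{align*}
This is a polynomial in $\LL$ with integer coefficients. Substituting
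$f_1=Q/12+7r/6$, we obtain the stated formula.
\end{proof}

\section{Kummer threefolds}

This section concerns the threefolds of Borcea \cite{Borcea} and Vafa-Witten
\cite{VW}. We resolve the singularities in a way that works over any base on
which $2$ is invertible.

\subsection{Setup}

Let $B$ be a scheme over $\Z[1/2]$, and let $g$ be an involution of a
quasi-projective $B$-scheme $Z$. We say that $g$ is {\it of type $A_1$} if,
\'etale locally around each fixed point, $(Z,g)$ is isomorphic to
$(Z_0\times\A^2,\,\mathrm{id}\times(-1))$ for some $Z_0$. In this case we put
$$ Z\rq g := (\mathrm{Bl}_{Z^g}Z)/g. $$
Away from the fixed locus this is an \'etale quotient of $Z$. Near the fixed
locus it is \'etale locally $Z_0\times\Sigma$, where $\Sigma=\A^2\rq(-1)$ is
the union of two affine planes with coordinates $(x^2,y/x)$ and $(y^2,x/y)$.
The construction commutes with base change. If $Z$ is smooth over $B$, then so
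is $Z\rq g$. Since $2\,dx\wedge dy=d(x^2)\wedge d(y/x)$, an invariant nowhere
vanishing top form on $Z$ then induces such a form on $Z\rq g$.

Let $V_1,V_2,V_3$ be smooth commutative quasi-projective group schemes of
relative dimension one over $B$, and let $V=V_1\times V_2\times V_3$. The
group $G=\{1,g_1,g_2,g_3\}$ acts on $V$, where $g_i$ is the identity on $V_i$
and the inversion on the other two factors. Each $g_i$ is of type $A_1$.

The involution of $V\rq g_3$ induced by $g_1$ is also of type $A_1$. This only
needs to be checked over the points fixed by all of $G$. There $V\rq g_3$ is
locally $\Sigma\times\A^1$, and the involution is
$(x^2,y/x,z)\mapsto(x^2,-y/x,-z)$ in the first chart, and similarly in the
second. So we can define a smooth $B$-scheme
$$ \Km(V_1,V_2,V_3):=(V\rq g_3)\rq g_1. $$
Consider the fiber of $\Km(V_1,V_2,V_3)\to V/G$ over the image of a geometric
point of $V$. It is a point if the stabilizer is trivial, and a $\PP^1$ if the
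stabilizer has order two. If the stabilizer is $G$, it is a chain of three
copies of $\PP^1$, canonically labelled by $g_1,g_3,g_2$.

\subsection{Cohomology}

Let $E_1,E_2,E_3$ be elliptic curves over a subfield $F$ of $\C$, all of whose
$2$-torsion points are $F$-rational. Put $Y=E_1\times E_2\times E_3$,
$X=\Km(E_1,E_2,E_3)$, and
$$ \Lambda:=H^1(E_1,\Z)\otimes H^1(E_2,\Z)\otimes H^1(E_3,\Z)
   \subset H^3(Y,\Z), $$
where cohomology is that of the complex points.

\begin{prop}
\label{PropCohomology}
\begin{enumerate}
\item $X_{\C}$ is a simply connected Calabi-Yau threefold. Its deformation
class does not depend on the curves $E_i$.
\item $H^2(X,\Q)$ is spanned by classes of divisors defined over $F$.
\item The morphisms $X\to Y/G\leftarrow Y$ identify $H^3(X,\Q)$ with
$\Lambda\otimes\Q$, and $H^3(X,\Z)$ with $2\Lambda$. Division by $2$ is an
isometry from $H^3(X,\Z)$ onto $\Lambda$.
\end{enumerate}
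\end{prop}

\begin{proof}
The threefolds $X_{\C}$ form a smooth family over the product of three upper
half planes. The group $\pi_1(Y_{\C})\rtimes G$ is generated by elements with
fixed points on $\C^3$, so $Y_{\C}/G$ is simply connected \cite{Armstrong}.
Resolving quotient singularities does not change the fundamental group
(\cite{Kollar}, Theorem 7.8). This proves (1).

The fixed locus of $g_3$ on $Y$ consists of $16$ copies of $E_3$, and $g_1$
acts on each of them by inversion. The fixed locus of $g_1$ on $Y\rq g_3$
consists of $16$ copies of $E_1/\pm1$ and $16$ copies of $E_2/\pm1$. Applying
the blow-up formula twice and taking invariants, we get
$$ H^i(X,\Q)=H^i(Y,\Q)^G\oplus H^{i-2}(\PP^1,\Q)(-1)^{\oplus 48}. $$
By the K\"unneth formula, $H^2(Y,\Q)^G=\bigoplus_i H^2(E_i,\Q)$ and
$H^3(Y,\Q)^G=\Lambda\otimes\Q$. This proves (2) and the first assertion
of (3).

Choose an oriented basis of each $H^1(E_i,\Z)$. In these bases, the lattice
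$H^3(X,\Z)\subset\Lambda\otimes\Q$ is constant in the above connected family.
Any other choice of bases corresponds to another point of the same family, so
the lattice is stable under $\SL_2(\Z)^3$. The elements of $\SL_2(\Z)$ span
$\End(\Z^2)$ over $\Z$, and hence those of $\SL_2(\Z)^3$ span $\End(\Lambda)$.
Therefore $H^3(X,\Z)=c\Lambda$ for a rational number $c>0$. The intersection
form of $X$ is $1/4$ times that of $Y$. Since $H^3(X,\Z)$ and $\Lambda$ are
unimodular for the respective forms, we have $c=2$.
\end{proof}

\subsection{Construction of Kulikov models}

Fix a uniformizer $\pi$ of $R$, with $\pi=t$ if $R=\C[[t]]$. For a triple
$a=(a_1,a_2,a_3)$ of positive integers, let $E_i$ be the Tate curve over $K$
with parameter $\pi^{2a_i}$. Its $2$-torsion points $\pm1,\pm\pi^{a_i}$ are
$K$-rational. We put
$$ X_a:=\Km(E_1,E_2,E_3). $$
The minimal regular model $\E_i$ of $E_i$ has as special fiber a cycle of
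$2a_i$ rational curves. Its smooth locus $\E_i^{sm}$ is the N\'eron model,
with special fiber $\Gm\times\Z/2a_i$. So we also consider the $\Z[1/2]$-scheme
$$ \U_a:=\Km(\Gm\times\Z/2a_1,\ \Gm\times\Z/2a_2,\ \Gm\times\Z/2a_3). $$

\begin{prop}
\label{PropModel}
$X_a$ has a Kulikov model $\X_a$ with exactly $12a_1a_2a_3$ quadruple points,
and the special fiber of $\X_a^{sm}$ is $\U_a\otimes k$.
\end{prop}

\begin{proof}
We first resolve $\mathfrak P:=\E_1\times_R\E_2\times_R\E_3$, by an
equivariant version of the small resolution of Gross-Schoen \cite{GS}. The
components of the special fiber of $\E_i$ are indexed by $\Z/2a_i$, so each
is even or odd. The inversion extends to $\E_i$ and preserves this parity. It
fixes no node, because the nodes are indexed by the half-integers modulo
$2a_i$. Let $I_i$ be the ideal sheaf of the union of the odd components.
\'Etale locally, $\E_i$ is $\Spec R[u_i,v_i]/(u_iv_i-\pi)$ with $I_i=(u_i)$.

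Let $\Y$ be the blow-up of $\mathfrak P$ along the $G$-stable ideal
$(I_1+I_2)(I_1+I_3)(I_2+I_3)$. At each point of $\Y$, the ideals
$(u_1),(u_2),(u_3)$ are totally ordered by inclusion. So $\Y$ is locally
covered by six charts. The chart on which $u_1\mid u_2\mid u_3$ is
\begin{equation}
\label{EqChart}
 \Spec R[w_0,w_1,w_2,w_3]/(w_0w_1w_2w_3-\pi),
\end{equation}
with $u_i=w_0\cdots w_{i-1}$ and $v_i=w_i\cdots w_3$. Thus $\Y$ is regular,
and $\Y_k$ is a reduced normal crossing divisor. The charts show that
$\Y\to\mathfrak P$ is an isomorphism over the open set where at most one
coordinate is a node, and that
$\Y^{sm}=\E_1^{sm}\times\E_2^{sm}\times\E_3^{sm}$. There are six quadruple
points over each of the $8a_1a_2a_3$ triples of nodes, and no others.

If a point of $\Y$ is fixed by $g_i$, its coordinates with index different
from $i$ are not nodes. Near such a point, $(\Y,g_i)$ is therefore \'etale
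locally $(\E_i\times\A^2,\mathrm{id}\times(-1))$. The points fixed by all of
$G$ lie in $\Y^{sm}$. Hence, as in \S 3.1, we can form
$$ \X_a:=(\Y\rq g_3)\rq g_1. $$
It is projective over $R$. \'Etale locally it is isomorphic to $\Y$, or to
$\E_i\times\Sigma$, or it is smooth. So it is regular with reduced normal
crossing special fiber, and
$$ \X_a^{sm}=\Km(\E_1^{sm},\E_2^{sm},\E_3^{sm}). $$
The special fiber of this scheme is $\U_a\otimes k$. The invariant
differentials of the N\'eron models give a nowhere vanishing $3$-form on
$\X_a^{sm}$. The complement of $\X_a^{sm}$ has codimension two, so
$\omega_{\X_a/R}$ is trivial.

Each component of $\Y_k$ has a triple of parities, which is preserved by $G$.
So each component of $\X_{a,k}$ has one. The four branches $w_j=0$ in
(\ref{EqChart}) have the distinct parities $(1,1,1)$, $(0,1,1)$, $(0,0,1)$,
$(0,0,0)$. Hence no component of $\X_{a,k}$ crosses itself, and $\X_a$ is a
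Kulikov model. Finally, $G$ acts freely on the $48a_1a_2a_3$ quadruple points
of $\Y_k$.
\end{proof}

\subsection{Computation of the volume}

We put
\begin{align*}
 P_a(T):={}&2a_1a_2a_3\,(T-1)^3+48\,T(T+1)\\
  &+2(a_1+a_2+a_3)(T-1)(T^2+10T+1).
\end{align*}

\begin{prop}
\label{PropVolume}
If $k=\F_q$, then $\vol(X_a)=q^{-3}P_a(q)$. If $k=\C$, then
$E(\int_{X_a};u,v)=P_a(uv)$.
\end{prop}

\begin{proof}
By (\ref{EqWeil}) and Propositions \ref{PropKatz} and \ref{PropModel}, it
suffices to show that $|\U_a(\F_q)|=P_a(q)$ for every odd prime power $q$.

Let $V_i=\Gm\times\Z/2a_i$ over $\F_q$, let $V=V_1\times V_2\times V_3$, and
let $\Phi$ be the Frobenius map. On $V_i(\overline{\F}_q)$, the equation
$\Phi(x)=x$ has $2a_i(q-1)$ solutions, and $\Phi(x)=x^{-1}$ has $2(q+1)$
solutions. Averaging the number of solutions of $\Phi(x)=gx$ over $g\in G$,
we get
$$ |(V/G)(\F_q)|=2a_1a_2a_3(q-1)^3+2(a_1+a_2+a_3)(q-1)(q+1)^2. $$
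By the description of the fibers in \S 3.1, the fiber of $\U_a$ over a point
of $(V/G)(\F_q)$ has $1+hq$ rational points, where $h\in\{0,1,3\}$ is the
number of $g_i$ in the stabilizer. The fixed locus of $g_i$ consists of $16$
copies of $V_i$, and its quotient by $G$ consists of $16$ copies of
$V_i/\pm1$. Each of these has $a_i(q-1)+(q+1)$ rational points. Therefore
$$ |\U_a(\F_q)|=|(V/G)(\F_q)|+16q\sum_{i=1}^3\big(a_i(q-1)+q+1\big). $$
Since $(q+1)^2+8q=q^2+10q+1$, the right hand side is $P_a(q)$.
\end{proof}

\section{Graded lattices}

\subsection{Setup}

Let $M=\Z[x_1,x_2,x_3]/(x_1^2,x_2^2,x_3^2)=\bigoplus_{d=0}^3M^d$, graded by
degree. We regard $M$ as the tensor product of the three lattices
$\Z\oplus\Z x_i$, and equip it with the tensor product of the alternating
forms with $\langle 1,x_i\rangle=1$. Let $N_a$ be the multiplication by
$a_1x_1+a_2x_2+a_3x_3$, and write $M_a=(M,N_a)$. An {\it isomorphism}
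$M_a\to M_b$ is a graded linear isomorphism $\varphi$ with
$\varphi N_a=N_b\varphi$. We use the same word after extension of scalars.

In this section, $a$ and $b$ are two triples of positive integers such that
\begin{equation}
\label{EqHyp}
 \text{each triple is pairwise coprime, and } a_1a_2a_3=b_1b_2b_3.
\end{equation}

\subsection{Local isomorphisms}

\begin{lem}
\label{LemLocal}
Let $A$ be $\Q$ or $\Z_l$. There is an isomorphism
$M_a\otimes A\to M_b\otimes A$ which is an isometry.
\end{lem}

\begin{proof}
Permutations of the variables are isometries, so we may permute the entries
of $b$. We can then assume that all $b_i/a_i$ are units in $A$. Indeed, a
prime $l$ divides at most one entry of each triple, and it does so to the same
power. The substitution $x_i\mapsto(b_i/a_i)x_i$ carries $N_a$ to $N_b$. It
multiplies the form by $\prod_i b_i/a_i=1$.
\end{proof}

\subsection{An application of strong approximation}

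Let $W$ be the kernel of $N_a^2$ on $M^1\otimes\Q$. Rescaling the variables to
$a=(1,1,1)$, one sees that $W$ has dimension two, that $N_a$ is injective on
$W$, and that
$$ M\otimes\Q=\Big(\bigoplus_{d=0}^3\Q\,N_a^d(1)\Big)\oplus W\oplus N_aW. $$
So an automorphism of $M_a\otimes\Q$ is given by an arbitrary automorphism of
$M^0\otimes\Q$ together with an arbitrary automorphism of $W$. The same holds
over every $\Q$-algebra. Thus the automorphism group is
$H=\GL_1\times\GL(W)$. Let
$$ \delta\colon H\longrightarrow\Gm^2,\qquad
   \delta(\lambda,h)=(\lambda,\det h). $$
Its kernel is $\SL(W)\cong\SL_2$. Put
$C_l=\Aut(M_a\otimes\Z_l)\subset H(\Q_l)$.

\begin{lem}
\label{LemDet}
For every prime $l$, we have $\delta(C_l)=(\Z_l^{\times})^2$.
\end{lem}

\begin{proof}
The left hand side is compact, and so is contained in the right hand side. Let
$u\in\Z_l^{\times}$. Multiplication by $u$ has image $(u,u^2)$. It remains to
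find an element with image $(1,u)$.

Two of the $a_i$ are units in $\Z_l$. After permuting and rescaling the
variables, we may assume $a_2=a_3=1$. Then the transposition $s$ of $x_2$ and
$x_3$ commutes with $N_a$. Put
$$ \gamma_u:=1+\frac{u-1}{2}\,(1-s). $$
This is defined over $\Z_l$, even for $l=2$, since then $u$ is odd. It acts by
$1$ on the $(+1)$-eigenspace of $s$ and by $u$ on the $(-1)$-eigenspace. So
its inverse is $\gamma_{u^{-1}}$, and $\gamma_u\in C_l$. The $(-1)$-eigenspace
is zero in degree $0$. In degree $1$ it is spanned by $x_2-x_3$, which is
killed by $N_a^2$. Hence $\delta(\gamma_u)=(1,u)$.
\end{proof}

\begin{prop}
\label{PropGlobal}
There is an isomorphism $M_a\to M_b$ over $\Z$.
\end{prop}

\begin{proof}
Using Lemma \ref{LemLocal} over $\Q$, we regard $M_b$ as a lattice $L$ in
$M_a\otimes\Q$. By the same lemma over $\Z_l$, there is $h_l\in H(\Q_l)$ with
$L\otimes\Z_l=h_l(M_a\otimes\Z_l)$. We can take $h_l=1$ for almost all $l$.
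Then $h=(h_l)$ lies in $H(\A_f)$, where $\A_f$ is the ring of finite ad\`eles
of $\Q$. The group $C=\prod_lC_l$ is open in $H(\A_f)$.

We have $\A_f^{\times}=\Q^{\times}\cdot\prod_l\Z_l^{\times}$ and
$\delta(H(\Q))=(\Q^{\times})^2$. By Lemma \ref{LemDet}, the double coset
$H(\Q)\,h\,C$ therefore meets $\SL_2(\A_f)$. By strong approximation,
$\SL_2(\Q)$ is dense in $\SL_2(\A_f)$, so that
$\SL_2(\A_f)\subset\SL_2(\Q)\,C$. Hence $h=\gamma c$ with $\gamma\in H(\Q)$
and $c\in C$. The lattices $L$ and $\gamma(M_a)$ agree at every prime, and so
they are equal.
\end{proof}

\section{Tate curves --- limit Hodge structures and Galois representations}

We now show that $M_a$ determines the middle cohomology of $X_a$. Here $a$ is
any triple of positive integers. Note that $\exp(2N_a)$ is the multiplication
by $\prod_i(1+2a_ix_i)$.

\subsection{The complex case}

Let $K=\C((t))$. The series defining the Tate curve converge, so $X_a$ comes
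from the holomorphic family $\Km(E_1(t),E_2(t),E_3(t))$ over $0<|t|<1$, where
$E_i(t)=\C^{\times}/t^{2a_i\Z}$. Limit mixed Hodge structures are taken with
respect to the parameter $t$.

\begin{prop}
\label{PropHodge}
There is an isomorphism of integral mixed Hodge structures
$$ H^3_{\lim}(X_a,\Z)\cong\bigoplus_{d=0}^3M^d\otimes\Z(d-3) $$
under which the monodromy is $\exp(2N_a)$. It carries the intersection form to
the form on $M$, up to a sign independent of $a$.
\end{prop}

\begin{proof}
We identify $H_1(E_i(t),\Z)$ with $\Z\oplus\Z x_i$, where $x_i$ is the unit
circle and $1$ is a path from $1$ to $t^{2a_i}$. The periods of $dz/z$ on
these cycles are $2\pi\sqrt{-1}$ and $2a_i\log t$. So the monodromy is the
multiplication by $1+2a_ix_i$. The second period has no constant term, and
hence the limit is the split structure $\Z(0)\oplus\Z(1)x_i$. We have
$H^1=H_1(-1)$ by Poincar\'e duality. Proposition \ref{PropCohomology} (3)
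identifies the variation of Hodge structure on $H^3$ with the tensor product
of the three variations on $H^1$, and passing to the limit commutes with
tensor products.
\end{proof}

\subsection{The $p$-adic case}

Let $K$ be $p$-adic and let $l$ be any prime. Fix compatible systems
$(\zeta_n)$ and $(\pi_n)$ of primitive $l^n$-th roots of unity and of $l^n$-th
roots of $\pi$. Define $\chi,\kappa\colon\Gal(\overline K/K)\to\Z_l$ by
$\sigma\zeta_n=\zeta_n^{\chi(\sigma)}$ and
$\sigma\pi_n=\zeta_n^{\kappa(\sigma)}\pi_n$.

\begin{prop}
\label{PropGalois}
There is an isomorphism
$H^3_{\text{\rm \'et}}(X_{a,\overline K},\Z_l)\cong M\otimes\Z_l$
under which $\sigma\in\Gal(\overline K/K)$ sends $y\in M^d\otimes\Z_l$ to
$$ \chi(\sigma)^{d-3}\exp\big(2\kappa(\sigma)N_a\big)\,y. $$
It carries the intersection form to the form on $M\otimes\Z_l$, up to a sign
independent of $a$.
\end{prop}

\begin{proof}
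We have $E_i(\overline K)=\overline K^{\times}/\pi^{2a_i\Z}$. So the Tate
module $T_lE_i$ has the basis $1:=(\pi_n^{2a_i})_n$, $x_i:=(\zeta_n)_n$, and
this is valid for $l=p$ as well. In this basis
$$ \sigma(1)=1+2a_i\kappa(\sigma)x_i,\qquad \sigma(x_i)=\chi(\sigma)x_i. $$
The Weil pairing of the two basis vectors is the generator $(\zeta_n)$ of
$\Z_l(1)$, up to a universal sign. Embed $\overline K$ in $\C$. Proposition
\ref{PropCohomology} (3) and the comparison theorem give
$$ H^3_{\text{\rm \'et}}(X_{a,\overline K},\Z_l)
   \cong\bigotimes_{i=1}^3T_lE_i(-1). $$
This isomorphism is Galois equivariant, since it is induced, up to the factor
$2$, by morphisms over $K$. The assertion follows.
\end{proof}

\section{Proof of the main theorem}

\begin{proof}[Proof of Theorem \ref{MainTheorem}]
\

\noindent
{\bf Step 1.}
\ Let $p_1<\cdots<p_{\nu+1}$ be primes and let $m$ be their product. For
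$1\leq j\leq\nu$, let $X_j$ be the threefold attached to the triple
$(p_j,m/p_j,1)$. Any two of these triples satisfy (\ref{EqHyp}). Their sums
are distinct, because $p_j<\sqrt m$ and $d+m/d$ is strictly decreasing for
$0<d<\sqrt m$. By Propositions \ref{PropCohomology} and \ref{PropModel}, each
$X_j$ is a geometrically simply connected Calabi-Yau threefold and has a
Kulikov model with $12m$ quadruple points. Let $a,b$ be two of the triples.

\noindent
{\bf Step 2.}
\ We compare the cohomology outside degree three. It vanishes in degrees $1$
and $5$. By Proposition \ref{PropCohomology} (2) and Poincar\'e duality,
$H^{2i}_{\lim}$ is pure of type $(i,i)$ with trivial monodromy in the complex
case, and the Galois group acts on $H^{2i}_{\text{\rm \'et}}$ by the scalar
$\chi^{-i}$ in the $p$-adic case. Thus every graded isomorphism in even
degrees respects these structures. Proposition \ref{PropCohomology} (1)
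provides an isomorphism $\varphi^{ev}$ between the even integral cohomology
rings of $X_a$ and $X_b$ which preserves the class of a point.

\noindent
{\bf Step 3.}
\ We compare the cohomology in degree three. By Propositions \ref{PropHodge}
and \ref{PropGalois}, an isomorphism $M_a\to M_b$ with the relevant
coefficients induces an isomorphism $\varphi^3$ of limit mixed Hodge
structures with monodromy, or of Galois representations. Hence Proposition
\ref{PropGlobal} gives the integral isomorphism in (1).

Over $\Q$ and over $\Z_l$, Lemma \ref{LemLocal} allows us to take $\varphi^3$
to be an isometry. Since $H^5=0$, the only nonzero products of a class of
degree three with a class of positive degree are given by the intersection
form. So $\varphi^{ev}\oplus\varphi^3$ is a ring isomorphism. This gives the
remaining isomorphisms in (1) and (2).

\noindent
{\bf Step 4.}
\ Since $a_1a_2a_3=b_1b_2b_3$, we have
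$$ P_a(T)-P_b(T)=2\Big(\sum_ia_i-\sum_ib_i\Big)(T-1)(T^2+10T+1). $$
By Step 1, this polynomial is nonzero and has no root greater than $1$.
Proposition \ref{PropVolume} now shows that the Hodge-Deligne polynomials in
(1), and the volumes in (2), are pairwise distinct.
\end{proof}

\begin{ex}
The smallest pair is $a=(6,1,1)$, $b=(3,2,1)$. Both models have $72$ quadruple
points. Their special fibers have $28$ and $24$ components, and
$$ \vol(X_a)-\vol(X_b)=4q^{-3}(q-1)(q^2+10q+1). $$
In general $X_a(e)$ is $X_{ea}$ over $\C((t^{1/e}))$. Comparing Proposition
\ref{PropVolume} with Theorem \ref{FormulaTheorem}, we find
$r=12a_1a_2a_3$, in agreement with Proposition \ref{PropModel}, and
$Q=24(a_1+a_2+a_3)$.
\end{ex}

\begin{rem}
\label{RemTorsion}
Keeping the torsion in the limit Hodge structures does not change the answer.
Let $H$ be the full integral cohomology of a fiber of one of our families.
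Write $H=H_{tors}\oplus H'$, and let $c>0$ kill $H_{tors}$. Choose $e$ such
that the $e$-th power $\tau$ of the monodromy acts trivially on $H/cH$ for
each of the $\nu$ families. Then $(\tau-1)H\subset cH\subset H'$, so $\tau$
preserves $H'$ and acts trivially on $H_{tors}$. The group $H_{tors}$ is the
same for all the families, by deformation equivalence. Hence
$X_1(e),\ldots,X_{\nu}(e)$ satisfy (1) with torsion included. Their motivic
integrals are still distinct, by Step 4 applied to $ea$ and $eb$.
\end{rem}

\begin{rem}
\label{RemHigher}
Multiply the threefolds $X_j$ by a power of an elliptic curve with good
reduction. The products have Kulikov models, and the isomorphisms of Theorem
\ref{MainTheorem} extend to them by the K\"unneth formula. The Hodge-Deligne
polynomials and the volumes are multiplied by a common nonzero factor. So the
answer for Kulikov models is negative in every dimension $n\geq3$.
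\end{rem}

\begin{rem}
\label{RemPairing}
Our isomorphisms preserve cup products over $\Q$ and over every $\Z_l$, but
the one over $\Z$ in Proposition \ref{PropGlobal} need not be an isometry. We
do not know whether two threefolds with Kulikov models can have different
motivic integrals when their limit mixed Hodge structures are isometric
over $\Z$.
\end{rem}

\end{document}
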